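# Counting visible levels: a short proof of the global parabolic John–Nirenberg inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saari proved that parabolic BMO functions satisfy a John–Nirenberg inequality up to the boundary of a cylinder $\Omega\times(0,T)$ when $\Omega$ satisfies a quasihyperbolic boundary condition. We give a short proof directly from the definitions. It uses no local John–Nirenberg inequality, no Calderón–Zygmund or Whitney decomposition, and no prior estimate for boundary layers. Instead, we bound the function at a point by counting the level sets that can be seen from that point. The resulting exponent is independent of the time lag.

## 1. Introduction

### The theorem

Fix $p>1$ and $\sigma\ge1$. Let $\Omega\subsetneq\mathbb R^n$ be a domain and $\Omega_T=\Omega\times(0,T)$. Let $Q(x,r)$ be the cube with centre $x$ and side $r$. A parabolic rectangle and its upper and lower quarters are
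$$R=R(x,t,r)=Q(x,r)\times(t-r^p,t+r^p),$$
$$S^+(R)=Q(x,r)\times(t+\tfrac12r^p,t+r^p),\qquad S^-(R)=Q(x,r)\times(t-r^p,t-\tfrac12r^p).$$
Call $R$ *admissible* if $R(x,t,\sigma r)\subset\Omega_T$. A function $u\in L^1_{\rm loc}(\Omega_T)$ belongs to $\mathrm{PBMO}^\sigma(\Omega_T)$ if there are constants $a_R$ such that
$$\|u\|_\sigma:=\sup_{R\text{ admissible}}\left(\frac1{|S^+(R)|}\int_{S^+(R)}(u-a_R)^++\frac1{|S^-(R)|}\int_{S^-(R)}(a_R-u)^+\right)<\infty .$$

Put $d(x)=\operatorname{dist}(x,\Omega^c)$. The quasihyperbolic length of a rectifiable curve $\gamma$ in $\Omega$ is $\int_\gamma ds/d$. Fix $x_0\in\Omega$, and let $k(x)$ be the infimum of the quasihyperbolic lengths of curves from $x_0$ to $x$. We assume throughout the *quasihyperbolic boundary condition*
$$k(x)\le K\log\frac K{d(x)},\qquad\text{equivalently}\qquad d(x)\le Ke^{-k(x)/K}\qquad(x\in\Omega).\tag{1}$$
Increasing $K$, we may assume $K\ge1$.

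**Theorem A** (Saari [13, Theorem 4.1]). *Let $u\in\mathrm{PBMO}^\sigma(\Omega_T)$ and $\tau>0$. There are $c\in\mathbb R$ and constants $A,B>0$ such that*
$$|\Omega\times(\tau,T)\cap\{(u-c)^+>\lambda\}|\le Ae^{-B\lambda}\,|\Omega\times(\tau,T)|\qquad(\lambda>0).$$
*The constants $A,B$ depend only on $n,p,\sigma,\tau,\|u\|_\sigma$ and the data of $\Omega$.*

In [13] the lag is written $\tau=\delta q^p$, where $\delta>0$ is arbitrary and $q$ is the maximal length of the quasihyperbolic geodesics from $x_0$.

### Previous proofs

Saari's proof has three parts.

1. **The local parabolic John–Nirenberg inequality.** This is due to Moser [11], with later proofs by Fabes and Garofalo [3] and by Aimar [1], whose version Saari quotes. Kinnunen, Myyryläinen and Yang [7] gave a more direct proof for all $p$, using a parabolic Calderón–Zygmund decomposition. Kong, Yang and Yuan [8] recently gave a stopping time proof under a one-sided hypothesis.
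2. **The boundary layer estimate** $|\{x\in\Omega:d(x)<r\}|\le Cr^\nu$. This is quoted from Koskela and Rohde [9] and Buckley [2], and goes back to Smith and Stegenga [14].
3. **Covering and chaining.** The cylinder is cut into time slices, and each slice gets a Whitney cover. Every piece is chained to a central rectangle, and the local estimates are summed.

The necessity of (1) was proved in [7]. Myyryläinen, Oikari and Saari [12] extended the theorem to non-cylindrical sets, which we do not consider. Their proof has the same structure: layer decay, the local inequality on Whitney cylinders, and chaining.

### What is new

We replace parts 1 and 2, and the covers and summations of part 3, by one elementary counting lemma applied twice. The only outside tools are the $5r$-covering lemma and the Lebesgue density theorem for doubling measures [5, Chapter 1].

The key is an intermediate value principle. Follow the constants $a_R$ along a chain of rectangles shrinking to a point $z$. Whenever they cross an integer $j$ upwards, $u$ is close to $j$ on a fixed fraction of a ball around $z$. So if $u(z)$ is large, many level sets of $u$ are visible from $z$. But for *every* measurable function, the number of visible level sets is exponentially integrable.

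We need only the following weak hypothesis: for each admissible $R$ there is $a_R\in\mathbb R$ with
$$|S^+(R)\cap\{u>a_R+1\}|\le\tfrac18|S^+(R)|,\qquad |S^-(R)\cap\{u<a_R-1\}|\le\tfrac18|S^-(R)|.\tag{H}$$

**Theorem 1.** *Let $T<\infty$ and $0<h\le t_*\le T-h$. There is an admissible rectangle $R_*$ centred at $(x_0,t_*)$ such that, for every measurable $u:\Omega_T\to\mathbb R$ satisfying* (H)*,*
$$\int_{\Omega\times(t_*+h,T)}e^{b(u-a_{R_*})^+}+\int_{\Omega\times(0,t_*-h)}e^{b(a_{R_*}-u)^+}\le e^{C(1+T)}|\Omega_T| .$$
*Here $b>0$ depends only on $n,p,\sigma,K$. The constant $C$ depends only on these, $d(x_0)$ and $h$.*

**Theorem 1 implies Theorem A.** If $T=\infty$ or $\tau\ge T$, there is nothing to prove. Otherwise put $\Lambda=8\|u\|_\sigma$, or $\Lambda=1$ if the norm vanishes. By Chebyshev's inequality, $u/\Lambda$ satisfies (H) with the constants $a_R/\Lambda$. Apply Theorem 1 with $t_*=h=\tau/2$, and set
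$$c=a_{R_*}+\frac\Lambda b\Big(C(1+T)+\log\frac T{T-\tau}\Big).$$
Chebyshev's inequality now gives Theorem A with $A=1$ and $B=b/\Lambda$. ∎

Thus $B$ does not depend on $\tau$, whereas in [13] it does.

**Borrowed ideas.** Hypotheses like (H) go back to John and Strömberg [15], and appear in the parabolic setting in [7]. Lemma 2 is a form of an exponential estimate of Fefferman and Stein [4], familiar as the exponential overlap of sparse families. Pointwise bounds by such overlaps are in the spirit of Lerner [10]. The idea of finding many good scales along a nearly shortest curve comes from [14, 9, 2]. From [13] we take the capping of side lengths to save time, and the comparison in Lemma 4(i), credited there to Staples. To my knowledge, the level-crossing proof is new.

## 2. Few levels are visible

We use the Euclidean metric on $\mathbb R^n$, and the metric $\max\{\|x-x'\|_\infty,|t-t'|^{1/p}\}$ on $\mathbb R^{n+1}$. Balls are open. A ball of radius $r$ has measure proportional to $r^D$, where $D=n$ or $D=n+p$ respectively.

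Let $G$ be a set of finite measure in either space, let $f:G\to\mathbb R$ be measurable, and let $0<\eta<1$. For $j\in\mathbb Z$ put
$$E_j=\{w\in G:|f(w)-j|<2\}.$$
Call $j$ *visible from $z$* if $|B\cap E_j|\ge\eta|B|$ for some ball $B\ni z$. Let $N_f(z)$ be the number of integers visible from $z$. This is a sum of indicators of open sets, so it is measurable.

**Lemma 2.** *There is $\alpha=\alpha(D,\eta)>0$ such that $\int_Ge^{\alpha N_f}\le2|G|$.*

*Proof.* For fixed $j$, the balls with $|B\cap E_j|\ge\eta|B|$ have bounded radii, because $|B|\le|G|/\eta$. By the $5r$-covering lemma, they have a countable disjoint subfamily whose fivefold dilates cover them all. List these dilates, for all $j$ and with repetitions, as $V_1,V_2,\dots$. Then $N_f\le\sum_i\mathbf 1_{V_i}$. Each point lies in at most four of the sets $E_j$, so for every measurable $W$,
$$\sum_{i:\,V_i\subset W}|V_i|\le 4\cdot5^D\eta^{-1}|W\cap G| .$$
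With $\Gamma=4\cdot15^D/\eta$, this gives
$$\sum_i|V_i|\le\Gamma|G|,\qquad \sum_{i:\,V_i\subset3V_l}|V_i|\le\Gamma|V_l|\quad\text{for each }l.\tag{2}$$

By monotone convergence, it suffices to estimate the overlap of finitely many $V_i$. Order them by non-increasing radius. If $i_1<\dots<i_m$ and $V_{i_1}\cap\dots\cap V_{i_m}\neq\emptyset$, then each of these balls lies in the triple of the preceding one. Bound the measure of the intersection by $|V_{i_m}|$, and use (2) to sum over $i_m,i_{m-1},\dots,i_1$ in turn:
$$\sum_{i_1<\dots<i_m}|V_{i_1}\cap\dots\cap V_{i_m}|\le\Gamma^m|G| .$$
Expanding the product, we obtain
$$\int_G\prod_i\Big(1+\frac{\mathbf 1_{V_i}}{2\Gamma}\Big)\le\sum_{m\ge0}2^{-m}|G|=2|G| .$$
So $\alpha=\log(1+\frac1{2\Gamma})$ works. ∎

## 3. Visible levels of the quasihyperbolic distance

**Lemma 3.** *Let $x\in\Omega$.*

(a) *Some curve from $x_0$ to $x$ has quasihyperbolic length $L\le k(x)+\frac12$ and Euclidean length at most $2K^2$. In particular, $|\Omega|<\infty$.*

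(b) *Define $N_k$ using $G=\Omega$ and $\eta=(8K)^{-n}$. Then*
$$k(x)\le2KN_k(x)+2K\log\frac K{d(x_0)}+\frac12 .$$

*Proof.* (a) Take any curve $\gamma$ from $x_0$ to $x$ with $L\le k(x)+\frac12$. Parametrize it on $[0,L]$ by quasihyperbolic length, so that $|\gamma'|=d(\gamma)$ almost everywhere. Since $k(x)\le k(\gamma(s))+L-s$, we have
$$s-\tfrac12\le k(\gamma(s))\le s.\tag{3}$$
By (1), the Euclidean length of $\gamma$ is
$$\int_0^Ld(\gamma(s))\,ds\le\int_0^\infty Ke^{-(s-1/2)/K}\,ds\le2K^2 .$$

(b) Put
$$\ell(s)=d(x)+\int_s^Ld(\gamma(s'))\,ds',\qquad g(s)=-\frac{\ell'(s)}{\ell(s)}=\frac{d(\gamma(s))}{\ell(s)} .$$
Both $|x-\gamma(s)|$ and $d(\gamma(s))$ are at most $\ell(s)$. Hence $g\le1$. Also, the ball $B_s=B(\gamma(s),\frac12d(\gamma(s)))$ lies in $B(x,2\ell(s))$ and fills the fraction $(g(s)/4)^n$ of it.

A segment from $\gamma(s)$ to a point of $B_s$ has quasihyperbolic length less than $1$. So if $j$ is an integer nearest to $s$, then (3) gives $|k-j|<2$ on $B_s$. This $j$ is therefore visible from $x$ whenever $g(s)\ge\frac1{2K}$. Consequently the set $\{s:g(s)\ge\frac1{2K}\}$ has measure at most $N_k(x)$. By (1),
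$$\frac{k(x)}K-\log\frac K{d(x_0)}\le\log\frac{d(x_0)}{d(x)}\le\log\frac{\ell(0)}{\ell(L)}=\int_0^Lg\le N_k(x)+\frac{k(x)+\frac12}{2K}.$$
Rearranging gives (b). ∎

## 4. A chain ending at a point

Let $R=R(x,t,r)$ and $R'=R(x',t',r')$ be admissible. Say that $R'$ *follows* $R$ if
$$|x'-x|\le\varepsilon r,\qquad|r'-r|\le\varepsilon r,\qquad|t'-t-\tfrac32r^p|\le\varepsilon r^p .$$
For $\varepsilon=0$ these conditions say that $S^+(R)=S^-(R')$. By scaling and continuity, we can therefore fix $\varepsilon=\varepsilon(n,p,\sigma)>0$ so small that $S^+(R)\cap S^-(R')$ fills at least half of each of the two sets whenever $R'$ follows $R$. We also require
$$\varepsilon\le\frac1{np\sigma^p}.\tag{4}$$
In particular $\varepsilon<1$, and $Q(y,\sigma r)\subset\Omega$ whenever $r\le\varepsilon d(y)$.

**Lemma 4** (intermediate values). *Suppose that $u$ satisfies* (H) *and that $R'$ follows $R$.*

(i) *We have $a_{R'}\le a_R+2$.*

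(ii) *If $a_R\le j\le a_{R'}$, then $|u-j|\le1$ on at least a quarter of $S^+(R)$.*

*Proof.* Let $I=S^+(R)\cap S^-(R')$. By (H), each of the inequalities
$$a_{R'}-1\le u\le a_R+1$$
fails on at most a quarter of $I$. So both hold on at least half of $I$, which is at least a quarter of $S^+(R)$. Both claims follow. ∎

Let $T,t_*,h$ be as in Theorem 1. From now on, $C$ denotes constants with the dependence stated there. Since $p>1$, there is a largest $\rho>0$ such that
$$\rho\le\min\{1,\varepsilon d(x_0)\},\qquad12K^2\rho^{p-1}\le\varepsilon h.\tag{5}$$
Put $R_*=R(x_0,t_*,\rho)$. It is admissible, because $\rho\le\varepsilon d(x_0)$ and $(\sigma\rho)^p\le\rho^p/\varepsilon\le h/12$.

**Lemma 5.** *Let $z=(x,t)\in\Omega\times(t_*+h,T)$. There are integers $M,m\ge0$ and admissible rectangles $R_i=R(y_i,t_i,r_i)$, $i\ge-M$, each following the previous one, such that:*

(a) *$R_{-M}=R_*$ and $M+m\le2\varepsilon^{-2}k(x)+C(1+T)$;*

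(b) *$r_i\to0$, and $S^+(R_i)\subset B(z,2r_i/\varepsilon)$ for $i\ge m$.*

*Proof.* The chain waits at $x_0$, travels to $x$, and then shrinks to $z$. We construct the waiting part last.

*Centres and sides.* Let $\gamma$ be the curve of Lemma 3(a). The function $r(y)=\min\{\varepsilon d(y),\rho\}$ is $1$-Lipschitz, and
$$\int_\gamma\frac{ds}{r}\le\frac L\varepsilon+\frac{2K^2}\rho .$$
Start at $y_0=x_0$. Given $y_i$, put $r_i=r(y_i)$ and advance along $\gamma$ by Euclidean length $\varepsilon r_i$ to reach $y_{i+1}$. Stop at the end of $\gamma$, so the last step may be shorter. On a full step we have $r\le2r_i$, so the step contributes at least $\varepsilon/2$ to the integral. Hence we reach the endpoint $y_m=x$ after
$$m\le1+\frac{2L}{\varepsilon^2}+\frac{4K^2}{\varepsilon\rho}\le2\varepsilon^{-2}k(x)+C$$
steps. For $i>m$, put $y_i=x$ and $r_i=(1-\varepsilon)r_{i-1}$. Then for all $i\ge0$,
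$$r_i\le r(y_i),\qquad|y_{i+1}-y_i|\le\varepsilon r_i,\qquad|r_{i+1}-r_i|\le\varepsilon r_i.\tag{6}$$
Treating the indices $i<m-1$, $i=m-1$ and $i\ge m$ separately, we get
$$\sum_{i\ge0}r_i\le\frac{2K^2}\varepsilon+\rho+\frac\rho\varepsilon\le\frac{4K^2}\varepsilon .$$

*Times.* For $i\ge0$ put
$$t_i=t-\frac32\sum_{l\ge i}r_l^p .$$
We have $r_l\ge(1-\varepsilon)^{l-i}r_i$ for $l\ge i$, and $\varepsilon\le1-(1-\varepsilon)^p\le p\varepsilon$. So (4) and (5) give
$$(\sigma r_i)^p\le\frac{r_i^p}{p\varepsilon}\le t-t_i\le\frac32\rho^{p-1}\cdot\frac{4K^2}\varepsilon\le\frac h2 .$$
Thus $R(y_i,t_i,\sigma r_i)\subset\Omega\times(t-h,t)$, and $R_i$ is admissible. Since $t_{i+1}-t_i=\frac32r_i^p$, (6) shows that $R_{i+1}$ follows $R_i$.

For $i\ge m$ the series defining $t_i$ is geometric, so $t-t_i\le\frac32r_i^p/\varepsilon<(2r_i/\varepsilon)^p$. As $S^+(R_i)\subset Q(x,r_i)\times(t_i,t)$, this proves (b).

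*Waiting.* We have $R_0=R(x_0,t_0,\rho)$ and $t_0-t_*\ge h/2\ge6\rho^p/\varepsilon$. Put $M=\lceil(t_0-t_*)/(\frac32\rho^p)\rceil$, so that
$$4/\varepsilon\le M\le1+T/\rho^p .$$
Divide $[t_*,t_0]$ into $M$ equal parts by points $t_*=t_{-M}<\dots<t_0$. Their common length differs from $\frac32\rho^p$ by at most $\frac32\rho^p/M\le\varepsilon\rho^p$. For $-M\le i<0$, put $R_i=R(x_0,t_i,\rho)$. These rectangles are admissible, since they lie between $R_*$ and $R_0$, and each $R_{i+1}$ follows $R_i$. This proves (a). ∎

## 5. Proof of Theorem 1

For a rectangle $R$ of side $r$, the ratio $|S^+(R)|/|B(z,2r/\varepsilon)|$ depends only on $n,p,\sigma$. Call it $4\eta$, and define $N_u$ using this $\eta$ and $G=\Omega_T$.

Apply the density theorem to the countably many sets $\{u\ge J\}$, $J\in\mathbb Z$. It shows that almost every $z=(x,t)\in\Omega\times(t_*+h,T)$ is a density point of $\{u\ge J\}$ for $J=\lfloor u(z)\rfloor$. Fix such a point, take the chain of Lemma 5, and write $a_i=a_{R_i}$.

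For $i\ge m$, the set $S^+(R_i)$ fills the fraction $4\eta$ of the ball $B(z,2r_i/\varepsilon)$, and these balls shrink to $z$. So for large $i$ we have $u\ge J$ on more than half of $S^+(R_i)$. By (H), this forces $a_i\ge J-1$.

Hence for each integer $j$ with $a_m<j\le J-1$, there is $i\ge m$ such that $a_i<j\le a_{i+1}$. By Lemma 4(ii), $|u-j|\le1$ on at least the fraction $\eta$ of $B(z,2r_i/\varepsilon)$. Every such $j$ is thus visible from $z$. It follows that $N_u(z)\ge J-1-a_m$, and so
$$u(z)\le a_m+2+N_u(z).$$

By Lemma 4(i), $a_m\le a_{R_*}+2(M+m)$. Lemmas 5(a) and 3(b) now give the pointwise bound
$$\boxed{\ (u(x,t)-a_{R_*})^+\le N_u(x,t)+8K\varepsilon^{-2}N_k(x)+C(1+T)\ }$$
almost everywhere in $\Omega\times(t_*+h,T)$.

Let $\alpha_1=\alpha_1(n,p,\sigma)$ and $\alpha_2=\alpha_2(n,K)$ be the exponents given by Lemma 2 for $N_u$ and $N_k$. Put
$$b=\min\Big\{\frac{\alpha_1}2,\ \frac{\varepsilon^2\alpha_2}{16K}\Big\}.$$
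By the Cauchy–Schwarz inequality,
$$\int_{\Omega\times(t_*+h,T)}e^{b(u-a_{R_*})^+}\le e^{bC(1+T)}\Big(\int_{\Omega_T}e^{\alpha_1N_u}\Big)^{1/2}\Big(T\int_\Omega e^{\alpha_2N_k}\Big)^{1/2}\le2e^{bC(1+T)}|\Omega_T| .$$

Finally, the function $-u(x,T-t)$ satisfies (H), with the constant $-a_R$ on the reflection of $R$. Apply the estimate just proved to this function, with $T-t_*$ in place of $t_*$. The number $\rho$ is unchanged, so the central rectangle is the reflection of $R_*$. This bounds the second integral in Theorem 1, and enlarging $C$ completes the proof. ∎

## 6. Consequences

The other main results of [13] follow at once. The exponential integrability statements [13, Theorem 5.1 and Corollary 5.2] are contained in Theorem 1.

**Equivalence of local and global norms** [13, Theorem 5.3]. Define $\|u\|_\sigma$ as before, with an arbitrary open set $O\subset\mathbb R^{n+1}$ in place of $\Omega_T$. Then $\|u\|_\sigma<\infty$ implies $\|u\|_1\le C(n,p,\sigma)\|u\|_\sigma$, for a suitable choice of the constants $a_R$.

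Indeed, let $R\subset O$. After a translation and a parabolic dilation, $R=Q(0,1)\times(0,2)$. Integration along segments from $x_0=0$ gives $k(x)\le\sqrt n\log\frac1{2d(x)}$ in the open unit cube, so (1) holds with $K=\sqrt n$. Take any $\Lambda>8\|u\|_\sigma$, and apply Theorem 1 to $u/\Lambda$ with $T=2$, $t_*=1$ and $h=\frac12$. We obtain
$$\int_{S^+(R)}e^{b(u-a_{R_*})^+/\Lambda}+\int_{S^-(R)}e^{b(a_{R_*}-u)^+/\Lambda}\le C(n,p,\sigma)|R| .$$
This is the local parabolic John–Nirenberg inequality on the full quarters. Since $s\le e^s$, it gives the norm bound.

**Global integrability of supersolutions** [13, Theorem 6.4]. Let $T<\infty$, and let $f$ be a weak supersolution in $\Omega_T$, bounded below by a positive constant, of
$$\partial_t(f^{p-1})=\operatorname{div}\mathcal A(x,t,f,Df).$$
Here $\mathcal A$ is a Carathéodory function with $\mathcal A\cdot Df\ge C_0|Df|^p$ and $|\mathcal A|\le C_1|Df|^{p-1}$.

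Put $u=-\log f$ and $\sigma=2$. The logarithmic estimate of Kinnunen and Kuusi [6, Lemma 6.1], in the form recorded in [13, Lemma 6.2], gives for each admissible $R$ a constant $a_R$ with
$$|S^\pm(R)\cap\{\pm(u-a_R)>\lambda+C_2\}|\le C_2\lambda^{1-p}|S^\pm(R)|\qquad(\lambda>0),$$
where $C_2=C_2(n,p,C_0,C_1)$. So $u/\Lambda$ satisfies (H) for some $\Lambda=\Lambda(n,p,C_0,C_1)$. Theorem 1 with $h=\delta/2$ and $t_*=T-h$ yields
$$\int_{\Omega\times(0,T-\delta)}f^{\,b/\Lambda}<\infty\qquad\text{for every }\delta\in(0,T).$$
The exponent depends only on $n,p,C_0,C_1$ and $K$. In [13] it also depends on $\delta$.
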